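\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[Small Weyl energy without conformal flatness]{Manifolds with small Weyl energy and no conformally flat metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 7$, we construct closed $n$-manifolds which carry no locally conformally flat metric, although their Yamabe constant is bounded below by a positive dimensional constant and their Weyl curvature is arbitrarily small, both in $L^{n/2}$ and pointwise. For $n=5$, the same construction gives manifolds with no locally conformally flat metric of nonnegative scalar curvature. Hence the four-dimensional conformal pinching theorem of Chen and Zhu does not extend to these dimensions. When $n\geq 9$, the Yamabe constant can be taken arbitrarily close to that of the round sphere. Dimension six is left open.
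\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{SY}, R. Schoen and S.-T. Yau studied closed locally conformally flat manifolds of positive scalar curvature and related them to Kleinian groups. This class is described by two conformal invariants. For a closed Riemannian manifold $(M^n,g)$ with $n\geq 4$, the first is the Yamabe constant
\begin{equation}\label{1.1}
Y(M,g)=\inf_{u\neq 0}\frac{Q_g(u)}{\Vert u\Vert_{L^q}^2},\qquad
Q_g(u)=\int_M\big(a_n|\nabla u|^2+Ru^2\big)\,dV_g,
\end{equation}
where $R$ is the scalar curvature, $a_n=\frac{4(n-1)}{n-2}$ and $q=\frac{2n}{n-2}$. We write $Y_n$ for the Yamabe constant of the round sphere. The second is the Weyl energy $\int_M|W|^{n/2}dV_g$, which vanishes exactly when $g$ is locally conformally flat.

The pinching problem for this class asks whether an approximate member must be diffeomorphic to a true member.

\medskip
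\noindent\textbf{Question.} \emph{Given $n\geq 4$ and $y>0$, is there $\epsilon>0$ such that every closed $(M^n,g)$ with}
\begin{equation}\label{1.2}
Y(M,g)\geq y,\qquad \int_M|W|^{\frac n2}dV_g\leq\epsilon
\end{equation}
\emph{admits a locally conformally flat metric of positive scalar curvature?}
\medskip

A positive lower bound for $Y$ is needed to rule out collapsing. For example, shrinking the circle in $S^1\times\C P^2$ makes the Weyl energy tend to zero, while the first Pontryagin class prevents conformal flatness.

In dimension four the answer is yes. Following the conformal sphere theorem of Chang, Gursky and Yang \cite{CGY}, Chen and Zhu \cite{CZ} proved the following: if $\Vert W\Vert_{L^2}<c\,Y(M,g)$ for a universal constant $c>0$, then $M$ is diffeomorphic to a connected sum of copies of $S^4$, $\R P^4$ and compact quotients of $S^3\times\R$. All these manifolds have locally conformally flat metrics of positive scalar curvature.

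The related results in general dimension use information on the Ricci tensor as well. Akutagawa \cite{Ak} proved convergence and pinching theorems for positive Yamabe metrics under integral bounds on the full curvature tensor. E. Chen, Wei and Ye \cite{CWY} proved a sphere theorem for Yamabe metrics whose Weyl and trace-free Ricci tensors are both small in $L^{n/2}$ relative to $Y$. To our knowledge, the Question has not been decided for any $n\geq 5$.

Using lens space bundles over hyperbolic manifolds, we prove the following.

\begin{theorem}\label{thm 1.1}
Assume $n\geq 5$ and $n\neq 6$. For any $\epsilon>0$, there is a closed connected oriented Riemannian manifold $(M^n,g)$ with $R>0$ and
\begin{equation}\label{1.3}
Y(M,g)\geq 3^{-\frac 2n}Y_n-\epsilon,\qquad \int_M|W|^{\frac n2}dV_g\leq\epsilon,\qquad |W|\leq\epsilon R,
\end{equation}
such that every closed smooth manifold $M'$ homotopy equivalent to $M$ has the following property.

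\textup{(I)} If $n\geq 7$, then $M'$ admits no locally conformally flat metric.

\textup{(II)} If $n=5$, then $M'$ admits no locally conformally flat metric of nonnegative scalar curvature.
\end{theorem}

In higher dimensions, both invariants can be as close as we like to those of the round sphere, and the obstruction survives in finite covers.

\begin{theorem}\label{thm 1.2}
Assume $n\geq 9$. For any $\epsilon>0$, there is a closed connected oriented Riemannian manifold $(M^n,g)$ with $R>0$ and
\begin{equation}\label{1.4}
Y(M,g)\geq Y_n-\epsilon,\qquad \int_M|W|^{\frac n2}dV_g\leq\epsilon,\qquad |W|\leq\epsilon R,
\end{equation}
such that no smooth manifold homeomorphic to a finite cover of $M$ admits a locally conformally flat metric.
\end{theorem}

\begin{cor}\label{cor 1.3}
The answer to the Question is no if $n\in\{5,7,8\}$ and $y<3^{-2/n}Y_n$, and also if $n\geq 9$ and $y<Y_n$.

For $n\geq 5$, $n\neq 6$, there is no constant $c(n)>0$ such that $\Vert W\Vert_{L^{n/2}}<c(n)Y(M,g)$, or the pointwise condition $|W|<c(n)R$, implies the existence of a locally conformally flat metric of positive scalar curvature.
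\end{cor}

We do not settle the case $n=6$. We also do not know whether the five-dimensional examples carry locally conformally flat metrics with negative Yamabe constant.

In Section 2, we collect the facts about conformally flat structures which we need.

In Section 3, we construct sphere bundles with small Weyl curvature. The product $\HH^d\times S^m$ is conformally flat, and it has positive scalar curvature when $m>d$. We twist it by a line bundle over a large hyperbolic manifold. A nonzero first Chern class fixes only the flux of the curvature, so spreading this flux over a large region makes the $L^{n/2}$ norm small. Pulling back almost flat bundles from a torus to large covers is a device of Gromov and Lawson \cite{GL}.

In Section 4, we show that the Yamabe constants of these bundles tend to $Y_n$. The argument is a standard blow-up; compare the study of Yamabe constants of coverings by Akutagawa and Neves \cite{AN}.

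Sections 5 and 6 contain the obstructions. Over a base of dimension two or three, rational Pontryagin classes do not see the twisting. The key step is to divide the fibers by $\Z_3$. The holonomy of a conformally flat structure must then commute with an element of order three, and this element defines a flat complex vector bundle. Comparing characteristic classes modulo $3$ forces the flux to be divisible by $3$.

In Section 7, we combine these results and prove the theorems.

\section{Conformally flat structures}

We identify $S^n$ with the set of null lines in the Minkowski space $\R^{n+1,1}$. Its conformal group is $O^+(n+1,1)$, the group of linear isometries preserving the future cone.

If $M^n$ is connected and locally conformally flat, $n\geq 3$, then there are a conformal local diffeomorphism $D:\widetilde M\to S^n$ and a homomorphism $\rho:\pi_1(M)\to O^+(n+1,1)$ for which $D$ is equivariant \cite{Ku}. They are called the developing map and the holonomy. The next two lemmas are classical.

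\begin{lemma}\label{lem 2.1}
Let $\R^{n+1,1}=V_0\oplus V_1$ be an orthogonal splitting, where $V_0$ has signature $(e,1)$ and $V_1\neq 0$ is positive definite. The set of null lines not contained in $V_0$ is conformally equivalent to $\HH^e\times S(V_1)$, where $S(V_1)$ is the unit sphere of $V_1$. Every element of $O^+(n+1,1)$ preserving the splitting acts isometrically on this product.
\end{lemma}

\begin{proof}
Such a line contains a unique future vector $v_0+v_1$ with $v_i\in V_i$ and $|v_1|=1$. Then $v_0$ lies in the unit future hyperboloid $\HH^e\subset V_0$. This gives a section of the null cone whose induced metric is the product metric. The section is invariant under the elements in the statement.
\end{proof}

\begin{lemma}\label{lem 2.2}
If $M$ is locally conformally flat with holonomy $\rho$, then $TM\oplus\R^2$ is isomorphic to the flat vector bundle $V_\rho=\widetilde M\times_\rho\R^{n+1,1}$. In particular, the real Pontryagin classes of $M$ vanish.
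\end{lemma}

\begin{proof}
The developing map defines a null line subbundle $\ell\subset V_\rho$. It is oriented by the future direction, hence trivial. The differential of $D$ gives $TM\cong\operatorname{Hom}(\ell,\ell^\perp/\ell)$, and the Minkowski product gives $V_\rho/\ell^\perp\cong\ell^*$. Therefore
\[
V_\rho\cong\ell\oplus(\ell^\perp/\ell)\oplus\ell^*\cong TM\oplus\R^2.
\]
The last assertion follows from Chern--Weil theory.
\end{proof}

The following theorem is used only for $n=5$. It goes back to Schoen and Yau \cite{SY}, and its proof in full generality was completed in \cite{LUY} and \cite{CL}.

\begin{theorem}\label{thm 2.3}
If $(M^n,g)$, $n\geq 3$, is a closed connected locally conformally flat manifold with $R\geq 0$, then the developing map $D:\widetilde M\to S^n$ is injective.
\end{theorem}

\section{Sphere bundles with small Weyl curvature}

In this section and the next, we fix integers
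\begin{equation}\label{3.1}
d\in\{2,3,4\},\qquad m>d,\qquad n=d+m,\qquad j=\Big\lfloor\frac d2\Big\rfloor.
\end{equation}
Let $(X,g_X)=\HH^d\times S^m$, with sectional curvatures $-1$ and $1$ on the factors. By Lemma \ref{lem 2.1}, $X$ is conformal to an open subset of $S^n$. Its scalar curvature is
\begin{equation}\label{3.2}
R_X=m(m-1)-d(d-1)>0.
\end{equation}

By Charney and Davis \cite[Theorem 6.1]{CD}, there is a closed connected oriented hyperbolic $d$-manifold containing $d$ closed oriented totally geodesic hypersurfaces which meet orthogonally in a single common point. The dual classes $a_1,\dots,a_d$ in integral first cohomology satisfy
\begin{equation}\label{3.3}
a_1\cup\cdots\cup a_d\neq 0\quad\text{in real cohomology}.
\end{equation}

\begin{lemma}\label{lem 3.1}
For any $\iota>0$, there are a closed connected oriented hyperbolic $d$-manifold $N$, with injectivity radius greater than $\iota$, and a closed $2$-form $\omega$ on $N$, with the following property. For every integer $k\geq 1$, there are a connected covering $f_k:N_k\to N$ of degree at most $k^{2j}$, a number $\lambda_k\in(0,k^{-2}]$ and a class $x_k\in H^2(N_k;\Z)$ such that:

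\textup{(I)} $\lambda_kf_k^*\omega$ represents $x_k$ in real cohomology;

\textup{(II)} $x_k^j\neq 0$ in real cohomology, and $\langle x_k,\sigma_k\rangle=1$ for some $\sigma_k\in H_2(N_k;\Z)$.
\end{lemma}

\begin{proof}
The fundamental group of the Charney--Davis manifold is residually finite, and only finitely many of its conjugacy classes have length at most $2\iota$. So it has a finite cover $N$ with injectivity radius greater than $\iota$. Pullback to a finite cover is injective on real cohomology, so (\ref{3.3}) holds for the pulled back classes, which we still denote by $a_i$.

Choose closed $1$-forms $\alpha_i$ on $N$ representing $a_i$, and put
\[
\omega=\sum_{i=1}^{j}\alpha_{2i-1}\wedge\alpha_{2i}.
\]
Then $[\omega]^j=j!\,a_1\cup\cdots\cup a_{2j}\neq 0$.

Let $N_k$ correspond to the kernel of the homomorphism $\pi_1(N)\to(\Z/k)^{2j}$ given by $a_1,\dots,a_{2j}$. The degree of $f_k$ is at most $k^{2j}$. For $i\leq 2j$, the class $f_k^*a_i$ is $k$ times an integral class. Hence $k^{-2}f_k^*\omega$ has integral periods. It is not exact, so its group of periods is $D_k\Z$ for some integer $D_k\geq 1$.

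Put $\lambda_k=k^{-2}D_k^{-1}$. The group of periods of $\lambda_kf_k^*\omega$ is exactly $\Z$. By the universal coefficient theorem this form represents an integral class $x_k$, and (II) follows.
\end{proof}

Let $L_k\to N_k$ be the Hermitian line bundle with $c_1(L_k)=x_k$. By (I), it has a unitary connection with curvature $-2\pi\sqrt{-1}\,\lambda_kf_k^*\omega$. We give $L_k\oplus\R^{m-1}$ the direct sum of this connection and the trivial one.

On the unit sphere bundle $S(L_k\oplus\R^{m-1})$, let $g_k$ be the connection metric. This means that the fibers are round unit spheres, and the horizontal spaces are orthogonal to them and project isometrically to $N_k$.

\begin{lemma}\label{lem 3.2}
Let $B\subset N_k$ be any ball of radius $\iota$. The sphere bundle has a trivialization $B\times S^m$ in which
\begin{equation}\label{3.4}
\Vert g_k-g_X\Vert_{C^l(B\times S^m)}\leq Ck^{-2}
\end{equation}
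for every $l\geq 0$. Here $B$ is identified with a ball in $\HH^d$, and $C$ is independent of $k$ and $B$.
\end{lemma}

\begin{proof}
The injectivity radius of $N_k$ is greater than $\iota$, so $B$ is isometric to a ball in $\HH^d$. Trivialize $L_k$ by parallel transport along radial geodesics. The connection form is then $-2\pi\sqrt{-1}\,\lambda_k\theta$, where $\theta$ is the primitive of $f_k^*\omega$ given by the radial homotopy formula. In particular,
\[
\Vert\theta\Vert_{C^l(B)}\leq C(d,l,\iota)\Vert\omega\Vert_{C^l(N)}.
\]
Let $J$ be the vector field on $S^m\subset\C\oplus\R^{m-1}$ which generates the rotation of $\C$. For $\xi$ tangent to $B$ and $v$ tangent to $S^m$,
\[
|(\xi,v)|_{g_k}^2=|\xi|^2+|v-2\pi\lambda_k\theta(\xi)J|^2.
\]
Since $\lambda_k\leq k^{-2}$, we get (\ref{3.4}).
\end{proof}

The Weyl tensor of $g_X$ vanishes. So for large $k$, (\ref{3.4}) gives
\begin{equation}\label{3.5}
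|W(g_k)|+|R(g_k)-R_X|\leq Ck^{-2}.
\end{equation}
The volume of $g_k$ is $\operatorname{Vol}(S^m)\operatorname{Vol}(N_k)\leq Ck^{2j}$. Therefore
\begin{equation}\label{3.6}
\int|W(g_k)|^{\frac n2}dV_{g_k}\leq Ck^{2j-n},
\end{equation}
which tends to zero because $2j\leq d<n$.

\begin{prop}\label{prop 3.3}
There are closed connected oriented hyperbolic $d$-manifolds $N^{(i)}$, Hermitian line bundles $L^{(i)}\to N^{(i)}$, and connection metrics $g^{(i)}$ on $P^{(i)}=S(L^{(i)}\oplus\R^{m-1})$, $i=1,2,\dots$, such that:

\textup{(I)} $c_1(L^{(i)})^j\neq 0$ in real cohomology, and $c_1(L^{(i)})$ takes the value $1$ on some integral $2$-cycle;

\textup{(II)} for any points $o_i\in P^{(i)}$, the pointed manifolds $(P^{(i)},g^{(i)},o_i)$ converge smoothly to $X$;

\textup{(III)} $\sup|W(g^{(i)})|$, $\sup|R(g^{(i)})-R_X|$ and $\int|W(g^{(i)})|^{n/2}dV$ tend to zero.
\end{prop}

\begin{proof}
For each $i$, apply Lemma \ref{lem 3.1} with $\iota=i$. Then choose $k$ so large that the right sides of (\ref{3.4}) with $l=i$, of (\ref{3.5}) and of (\ref{3.6}) are less than $1/i$. Property (II) holds for all choices of base points because $X$ is homogeneous.
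\end{proof}

\section{Estimates of the Yamabe constant}

We use two standard facts; see \cite{LP}. First, every closed $n$-manifold has $Y\leq Y_n$, and if $Y<Y_n$ then the infimum in (\ref{1.1}) is attained by a smooth positive function. Second, if $Z$ is conformal to an open subset of $S^n$, then conformal invariance gives
\begin{equation}\label{4.1}
Y_n\Vert w\Vert_{L^q(Z)}^2\leq Q_Z(w)
\end{equation}
for all compactly supported smooth functions $w$ on $Z$.

\begin{prop}\label{prop 4.1}
For the manifolds of Proposition \ref{prop 3.3},
\[
\lim_{i\to\infty}Y(P^{(i)},g^{(i)})=Y_n.
\]
\end{prop}

\begin{proof}
We may assume $R(g^{(i)})\geq\frac12R_X$. Then $y_i=Y(P^{(i)},g^{(i)})$ is positive. Suppose that, along a subsequence, $y_i\to y<Y_n$. For large $i$, there is a smooth function $u_i>0$ with
\begin{equation}\label{4.2}
-a_n\Delta u_i+R(g^{(i)})u_i=y_iu_i^{q-1},\qquad \int u_i^q\,dV=1.
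\end{equation}
Let $\mu_i=\max u_i=u_i(o_i)$. Evaluating (\ref{4.2}) at $o_i$, we get $\frac12R_X\leq Y_n\mu_i^{q-2}$. So $\mu_i$ is bounded away from zero.

Put
\[
\hat g_i=\mu_i^{q-2}g^{(i)},\qquad v_i=\mu_i^{-1}u_i.
\]
Then $v_i$ satisfies both identities in (\ref{4.2}) with respect to $\hat g_i$, and $0<v_i\leq v_i(o_i)=1$.

After passing to a subsequence, $(P^{(i)},\hat g_i,o_i)$ converges smoothly to a pointed manifold $(Z,o)$. If $\mu_i$ has a finite limit, $Z$ is a rescaling of $X$. If $\mu_i\to\infty$, then $Z=\R^n$. In both cases (\ref{4.1}) holds.

By elliptic estimates, a further subsequence of $v_i$ converges locally in $C^2$ to a function $v\geq 0$ with $v(o)=1$. By the strong maximum principle, $v$ is positive, hence smooth. It satisfies
\begin{equation}\label{4.3}
-a_n\Delta v+R_Zv=yv^{q-1},\qquad 0<\int_Zv^q\,dV\leq 1.
\end{equation}

Let $0\leq\varphi_s\leq 1$ be a smooth cut-off function which equals $1$ on $B(o,s)$, is supported in $B(o,2s)$, and satisfies $|\nabla\varphi_s|\leq 2/s$. Multiply (\ref{4.3}) by $\varphi_s^2v$ and integrate by parts. With (\ref{4.1}), this gives
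\begin{equation}\label{4.4}
Y_n\Vert\varphi_sv\Vert_{L^q}^2\leq Q_Z(\varphi_sv)=y\int_Z\varphi_s^2v^q\,dV+a_n\int_Z|\nabla\varphi_s|^2v^2\,dV.
\end{equation}
We claim that the last integral tends to zero as $s\to\infty$. There are two cases.

If $Z=\R^n$, H\"older's inequality bounds it by
\[
\Vert\nabla\varphi_s\Vert_{L^n}^2\,\Vert v\Vert_{L^q(\R^n\setminus B(o,s))}^2.
\]
The first factor is bounded, and the second tends to zero.

If $Z$ is a rescaling of $X$, then $R_Z$ is a positive constant. Since
\[
\int R(\hat g_i)v_i^2\,dV_{\hat g_i}\leq Q_{\hat g_i}(v_i)=y_i,
\]
Fatou's lemma gives $v\in L^2(Z)$, and the claim follows.

Letting $s\to\infty$ in (\ref{4.4}), we obtain
\[
Y_n\Vert v\Vert_{L^q}^2\leq y\Vert v\Vert_{L^q}^q\leq y\Vert v\Vert_{L^q}^2.
\]
This contradicts $y<Y_n$.
\end{proof}

\begin{lemma}\label{lem 4.2}
If $P\to M$ is a Riemannian covering of degree $3$ between closed $n$-manifolds, then $Y(M)\geq 3^{-2/n}Y(P)$.
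\end{lemma}

\begin{proof}
Lifting a test function to $P$ multiplies the numerator in (\ref{1.1}) by $3$ and the denominator by $3^{(n-2)/n}$.
\end{proof}

\section{Obstruction to conformal flatness (The first case: $n\geq 7$)}

In this section and the next, $N$ is a closed connected oriented hyperbolic manifold of dimension $d\in\{2,3\}$, and $L\to N$ is a Hermitian line bundle. We write $x=c_1(L)$ and assume that
\begin{equation}\label{5.1}
\langle x,\sigma\rangle=1\quad\text{for some }\sigma\in H_2(N;\Z).
\end{equation}
For $r\geq 2$, put
\begin{equation}\label{5.2}
E=L\oplus\C^{r-1},\qquad M=S(E)/\Z_3,
\end{equation}
where the generator $z$ of $\Z_3$ acts by the scalar $\zeta=e^{2\pi\sqrt{-1}/3}$. The action is free and preserves orientation. So $M$ is a closed oriented manifold of dimension $n=d+2r-1$.

Let $\Pi=\pi_1(N)\times\Z_3$. Since $N$ is aspherical, $B\Pi=N\times B\Z_3$ is a classifying space for $\Pi$. Let $\eta$ be the complex line bundle over $B\Z_3$ associated with the character $z\mapsto\zeta$, and let $u=c_1(\eta)$.

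From now on, characteristic classes are reduced modulo $3$ unless we say otherwise. The class $u^l$ generates $H^{2l}(B\Z_3;\F_3)$ for every $l$. We use the same symbols for bundles and classes on $N$ or $B\Z_3$ and for their pullbacks to $B\Pi$.

Modulo $3$, the total Pontryagin class is multiplicative under direct sums. If $F$ is a complex vector bundle over $N$ of rank $s$, then $H^4(N;\F_3)=0$ and the splitting principle give
\begin{equation}\label{5.3}
p_1\big((F\otimes\eta)_\R\big)=2c_1(F)u+su^2.
\end{equation}

\begin{lemma}\label{lem 5.1}
There is a map $c:M\to B\Pi$ with the following properties.

\textup{(I)} It induces an isomorphism $\pi_1(M)\cong\Pi$, and $\widetilde M$ is homotopy equivalent to $S^{2r-1}$.

\textup{(II)} The map $c^*:H^l(B\Pi;\F_3)\to H^l(M;\F_3)$ is injective for $l<2r$. For $l=2r$, its kernel is spanned by $u^r+xu^{r-1}$.

\textup{(III)} $p_1(M)=c^*(2xu+ru^2)$.
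\end{lemma}

\begin{proof}
Because the action is free, the Borel construction $S(E)\times_{\Z_3}E\Z_3$ is homotopy equivalent to $M$. It is also the unit sphere bundle of $E\otimes\eta$ over $B\Pi$. The bundle projection defines $c$. The fiber $S^{2r-1}$ is simply connected and the base is aspherical, which gives (I).

Part (II) is the Gysin sequence, since the Euler class of $E\otimes\eta$ is $(x+u)u^{r-1}$.

The bundle $TS(E)\oplus\R$ is $\Z_3$-equivariantly isomorphic to the pullback of $TN\oplus E$. Hence
\[
TM\oplus\R\cong c^*\big(TN\oplus(E\otimes\eta)_\R\big).
\]
Now (III) follows from (\ref{5.3}) and $p_1(N)=0$.
\end{proof}

Next we describe the flat bundles over $B\Pi$ which can come from a holonomy.

\begin{lemma}\label{lem 5.2}
Let $\rho:\Pi\to O^+(n+1,1)$ be any homomorphism. Put $V_0=\ker(\rho(z)-1)$ and $V_1=V_0^\perp$. Then $V_0$ contains a timelike vector, $V_1$ is positive definite, and $\rho(\Pi)$ preserves the splitting $\R^{n+1,1}=V_0\oplus V_1$.

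The flat bundles over $B\Pi$ associated with $V_0$ and $V_1$ have the form $\V_0$ and $(\V_1\otimes\eta)_\R$. Here $\V_0$ is a real vector bundle over $N$, and $\V_1$ is a complex vector bundle over $N$ whose integral first Chern class satisfies
\begin{equation}\label{5.4}
\langle c_1(\V_1),\sigma\rangle=0.
\end{equation}
\end{lemma}

\begin{proof}
The sum of the three images of a future timelike vector under $\rho(\Z_3)$ is timelike and fixed by $\rho(z)$. So $V_0$ is Lorentzian and $V_1$ is positive definite. Both are invariant under $\rho(\Pi)$ because $z$ is central. The group $\Z_3$ acts trivially on $V_0$, so the associated bundle is pulled back from $N$.

On $V_1$ we have $1+\rho(z)+\rho(z)^2=0$. Therefore $(2\rho(z)+1)/\sqrt3$ is a complex structure on $V_1$, for which $\rho(z)$ is multiplication by $\zeta$. The group $\pi_1(N)$ commutes with it, and so defines a flat complex vector bundle $\V_1$ over $N$. The bundle over $B\Pi$ associated with $V_1$ is $\V_1\otimes\eta$.

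By Chern--Weil theory, $c_1(\V_1)$ vanishes in real cohomology. This gives (\ref{5.4}).
\end{proof}

\begin{prop}\label{prop 5.3}
If $r\geq 3$, then no closed smooth manifold homotopy equivalent to $M$ admits a locally conformally flat metric.
\end{prop}

\begin{proof}
Let $h:M'\to M$ be a homotopy equivalence, and assume that $M'$ is locally conformally flat. Put $c'=c\circ h$. We use $c'$ to identify $\pi_1(M')$ with $\Pi$, and apply Lemma \ref{lem 5.2} to the holonomy. Let $s$ be the rank of $\V_1$.

By Lemma \ref{lem 2.2},
\[
TM'\oplus\R^2\cong c'^*\big(\V_0\oplus(\V_1\otimes\eta)_\R\big).
\]
Since $p_1(\V_0)\in H^4(N;\F_3)=0$, formula (\ref{5.3}) gives
\begin{equation}\label{5.5}
p_1(M')=c'^*\big(2c_1(\V_1)u+su^2\big).
\end{equation}

On the other hand, Wu's theorem says that the Pontryagin classes modulo $3$ of closed oriented smooth manifolds are homotopy invariants \cite[Section 19]{MS}. So by Lemma \ref{lem 5.1}(III),
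\begin{equation}\label{5.6}
p_1(M')=c'^*\big(2xu+ru^2\big).
\end{equation}

Since $4<2r$, the map $c'^*$ is injective in degree four. Hence the classes in parentheses in (\ref{5.5}) and (\ref{5.6}) are equal in $H^4(B\Pi;\F_3)$. Comparing their K\"unneth components in $H^2(N;\F_3)\otimes H^2(B\Z_3;\F_3)$, we get
\[
x=c_1(\V_1)\quad\text{in }H^2(N;\F_3).
\]
Evaluating on $\sigma$ and using (\ref{5.1}) and (\ref{5.4}), we obtain $1=0$ in $\F_3$. This is a contradiction.
\end{proof}

\section{Obstruction to conformal flatness (The second case: $n=5$)}

Now let $d=r=2$. In this case $p_1(M)=2c^*(xu+u^2)=0$, so the argument of Section 5 does not apply. We use the sign of the scalar curvature to determine the developing image, and then compare Euler classes.

\begin{lemma}\label{lem 6.1}
Let $M'$ be a closed smooth manifold homotopy equivalent to $M$. Assume it has a locally conformally flat metric with $R\geq 0$ and holonomy $\rho$. Then, in the notation of Lemma \ref{lem 5.2}, $\dim_\R V_1=4$, and $\widetilde M'$ is $\Pi$-equivariantly diffeomorphic to $\HH^2\times S(V_1)$.
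\end{lemma}

\begin{proof}
By Theorem \ref{thm 2.3}, the developing map identifies $\widetilde M'$ with a connected open set $\Omega\subset S^5$. The group $\Pi$ acts freely on $\Omega$ through $\rho$, with compact quotient. In particular $\rho(z)\neq 1$, so $V_1$ has positive even dimension.

Every null line contained in $V_0$ is fixed by $\rho(z)$, so none of them lies in $\Omega$. By Lemma \ref{lem 2.1}, $\Omega$ is an open subset of the connected manifold $\HH^e\times S(V_1)$, where $e=\dim V_0-1$. The group $\Pi$ acts isometrically on this product.

Since $\Omega/\Pi$ is compact, the restriction of the product metric to $\Omega$ is complete. Hence $\Omega$ is the whole product. By Lemma \ref{lem 5.1}(I), $\Omega$ is homotopy equivalent to $S^3$. So $\dim V_1=4$ and $e=2$.
\end{proof}

\begin{prop}\label{prop 6.2}
If $d=r=2$, then no closed smooth manifold homotopy equivalent to $M$ admits a locally conformally flat metric of nonnegative scalar curvature.
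\end{prop}

\begin{proof}
Assume $M'$ has such a metric, and define $c':M'\to B\Pi$ as in Proposition \ref{prop 5.3}. By Lemma \ref{lem 6.1},
\[
M'=\big(\HH^2\times S(V_1)\big)/\Pi,
\]
where the action is free. Since $\HH^2$ is contractible, $M'$ is homotopy equivalent, over $B\Pi$, to $E\Pi\times_\Pi S(V_1)$. This is the unit sphere bundle of $\V_1\otimes\eta$.

Here $N$ is an oriented surface, so (\ref{5.1}) and (\ref{5.4}) imply $c_1(\V_1)=0$. Also $c_2(\V_1)=0$ for dimensional reasons. The Euler class of $\V_1\otimes\eta$ is therefore $u^2$, and so $c'^*(u^2)=0$.

By Lemma \ref{lem 5.1}(II), the kernel of $c'^*$ in degree four is spanned by $u^2+xu$. It follows that $xu=0$ in $H^4(B\Pi;\F_3)$. By the K\"unneth formula, $x=0$ in $H^2(N;\F_3)$, which contradicts (\ref{5.1}).
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm 1.1}]
Take $d=2$ if $n$ is odd, and $d=3$ if $n$ is even. Since $n\geq 5$ and $n\neq 6$, the number $m=n-d$ is odd and greater than $d$. Write $m=2r-1$. Then $r=2$ when $n=5$, and $r\geq 3$ when $n\geq 7$.

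Let $(P^{(i)},g^{(i)})$ be given by Proposition \ref{prop 3.3}, and identify $\R^{m-1}$ with $\C^{r-1}$. Multiplication by $\zeta$ preserves the connection on $L^{(i)}\oplus\C^{r-1}$. So $\Z_3$ acts freely and isometrically on $P^{(i)}$. Let $M=P^{(i)}/\Z_3$, with the quotient metric $g$.

For large $i$, the bound for $Y(M,g)$ in (\ref{1.3}) follows from Proposition \ref{prop 4.1} and Lemma \ref{lem 4.2}. The other two bounds, and $R>0$, follow from Proposition \ref{prop 3.3}(III) and (\ref{3.2}).

By Proposition \ref{prop 3.3}(I), the line bundle $L^{(i)}$ satisfies (\ref{5.1}). So statement (I) follows from Proposition \ref{prop 5.3}, and statement (II) from Proposition \ref{prop 6.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1.2}]
Take $d=4$ and $m=n-4\geq 5$. Let $(M,g)=(P^{(i)},g^{(i)})$ with $i$ large. Then $R>0$ and (\ref{1.4}) hold by Propositions \ref{prop 3.3} and \ref{prop 4.1}.

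In this proof we use real cohomology. Let $f:M\to N^{(i)}$ be the projection. The bundle $TM$ is stably isomorphic to $f^*(TN^{(i)}\oplus L^{(i)}_\R)$. A hyperbolic metric is locally conformally flat, so $p_1(N^{(i)})=0$ by Lemma \ref{lem 2.2}. Hence
\[
p_1(M)=f^*\big(c_1(L^{(i)})^2\big).
\]
The class $c_1(L^{(i)})^2$ is nonzero by Proposition \ref{prop 3.3}(I). Since $m\geq 5$, the Gysin sequence shows that $f^*$ is injective in degree four. Thus $p_1(M)\neq 0$.

This class stays nonzero in every finite cover. Real Pontryagin classes are homeomorphism invariants by Novikov's theorem \cite{No}. The conclusion now follows from Lemma \ref{lem 2.2}.
\end{proof}

Corollary \ref{cor 1.3} follows by letting $\epsilon\to 0$ in the two theorems.

\begin{remark}
In each dimension, our examples are locally as close as we like to $\HH^d\times S^m$ or to $\HH^d\times(S^m/\Z_3)$. So the answer to the Question stays negative if one also assumes uniform bounds on the curvature and a positive lower bound on the injectivity radius. The quantity that is unbounded is the volume.
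\end{remark}

\begin{remark}
The obstruction in Theorem \ref{thm 1.2} cannot occur for $n=8$. Let $(M^8,g)$ be closed and oriented with $Y(M,g)>0$, and choose the metric in its conformal class so that $R>0$. In the middle degree, the Weitzenb\"ock formula involves only $R$ and $W$ \cite{Bo}. With Kato's inequality, it shows that the norm $w$ of a harmonic $4$-form satisfies
\[
\frac3{14}Y(M,g)\Vert w\Vert_{L^{8/3}}^2\leq\int_M\Big(|\nabla w|^2+\frac27Rw^2\Big)dV_g\leq C\Vert W\Vert_{L^4}\Vert w\Vert_{L^{8/3}}^2.
\]
Hence $H^4(M;\R)=0$ when $\Vert W\Vert_{L^4}$ is small relative to $Y(M,g)$. This is why the eight-dimensional examples in Theorem \ref{thm 1.1} are detected by a torsion class.
\end{remark}

\begin{remark}
The construction in Theorem \ref{thm 1.1} needs an odd-dimensional fiber $S^m$ and a base of dimension $2\leq d<m$. No such pair has $d+m=6$. The nearest model is $\HH^3\times S^3$, which is scalar flat. So the method gives no information on the Question in dimension six.
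\end{remark}

\end{document}
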